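\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\gl}{\lambda}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Optimal error bounds for $H$-colourings\\ of bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $H$-colouring of a graph $G$ is a homomorphism from $G$ to $H$. Engbers and Galvin, extending work of Kahn, showed that in a random weighted $H$-colouring of a large $d$-regular bipartite graph, the proportion of vertices with a given colour is very likely to be within $O(1/\sqrt d)$ of an explicit interval that does not depend on the graph.

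We reduce the error to $O(1/d)$, with explicit constants and Gaussian tails. This order is best possible, both for independent sets and for proper $q$-colourings with $q\ge4$ even. The result comes from a local structure theorem whose error term does not depend on the weights, and is optimal up to an absolute constant in terms of $d$ and the number of maximal complete bipartite pairs in $H$.

Our bounds extend to all bipartite graphs. We deduce that a sequence of bipartite graphs has the Engbers--Galvin property for every weighted $H$ if and only if the graphs have nearly regular spanning subgraphs of growing degree. We also obtain an error of $O(1/(np))$ for $n$-regular bipartite graphs after percolation with parameter $p$. The proofs use entropy.
\end{abstract}

\section{Introduction and statement of results}\label{sec-intro}

Throughout, $G$ is a finite simple bipartite graph with $N$ vertices and classes $\cE$ and $\cO$, and $H$ is a finite graph with at least one edge, loops being allowed. An \emph{$H$-colouring} of $G$ is a map $f:V(G)\to V(H)$ that sends edges to edges. Given positive weights $\Lambda=(\gl_k)_{k\in V(H)}$, we choose an $H$-colouring at random according to
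\[
p_\Lambda(f)=\frac1{Z_\Lambda}\prod_{v\in V(G)}\gl_{f(v)},
\]
where the normalizing constant $Z_\Lambda$ is the \emph{partition function}. With $H=K_q$ and equal weights we get a uniform proper $q$-colouring. With $V(H)=\{0,1\}$, $E(H)=\{00,01\}$, $\gl_0=1$ and $\gl_1=\gl$ we get the \emph{hard-core model}, in which the independent set $I=f^{-1}(1)$ has probability proportional to $\gl^{|I|}$.

We are interested in how often each colour is used. For $g:V(H)\to[0,1]$ put
\[
s(g,f)=\frac1N\sum_{v\in V(G)}g(f(v)),\qquad \bar p_\Lambda(g)=\E\, s(g,f).
\]
We identify a colour $k$ with its indicator function, so $s(k,f)$ is the proportion of vertices coloured $k$.

For $A\subseteq V(H)$ let $w(A)=\sum_{k\in A}\gl_k$. If $A\neq\emptyset$, let $\mu_A$ be the distribution giving mass $\gl_k/w(A)$ to each $k\in A$, and let $\mu_A(g)$ be the mean of $g$ under it. Write $A\sim B$ if every colour in $A$ is adjacent to every colour in $B$, and set
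\[
\eta=\max\{w(A)w(B):A\sim B\}.
\]
The pairs attaining this maximum are \emph{dominant}, and $\cM$ denotes the set of them. A colouring is \emph{pure-$(A,B)$} if it maps $\cE$ into $A$ and $\cO$ into $B$. Pure colourings from dominant pairs suggest that $s(g,f)$ should lie between
\[
a^-(g)=\min_{(A,B)\in\cM}\frac{\mu_A(g)+\mu_B(g)}2
\quad\text{and}\quad
a^+(g)=\max_{(A,B)\in\cM}\frac{\mu_A(g)+\mu_B(g)}2 .
\]
For regular $G$ of large degree this was confirmed by Kahn \cite{Kahn} for the hard-core model, and by Engbers and Galvin \cite[Theorem 1.2]{EG} in general.

\begin{thm}[Engbers and Galvin]\label{thm-EG}
Given $H$ and $\Lambda$, there are $c_1,\dots,c_4>0$ with the following property. If $G$ is $d$-regular, $k\in V(H)$ and $\varepsilon\ge c_1/\sqrt d$, then
\[
p_\Lambda\big(s(k,f)\notin[a^-(k)-\varepsilon,\,a^+(k)+\varepsilon]\big)\le c_2\varepsilon^{-1}2^{-c_3\varepsilon^2N}.
\]
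Moreover $\bar p_\Lambda(k)$ is within $c_4\max\{1/\sqrt d,\sqrt{(\log N)/N}\}$ of $[a^-(k),a^+(k)]$.
\end{thm}

Much finer results are now known for particular graphs, such as tori \cite{EGtori,JK} and the lattice $\mathbb Z^d$ \cite{PS}. More is also known for the hard-core model. Davies, Jenssen, Perkins and Roberts \cite{DJPR} showed that $K_{d,d}$ maximizes $\E|I|/N$ among $d$-regular graphs, which settles the upper bound on the mean. Recently Hadas and Peled \cite{HP} proved long-range order on regular bipartite graphs in terms of their expansion, by way of a bound on the interfaces between the two phases. For general $H$ and general regular bipartite $G$ we know of no improvement to Theorem \ref{thm-EG}.

\medskip

Our main result gives the correct order of the error. It involves two parameters of the model. For $A\subseteq V(H)$ let $A^*$ be the set of colours adjacent to every member of $A$, so that $\emptyset^*=V(H)$. Call a set \emph{closed} if it has the form $A^*$. Let $\kappa\le 2^{|V(H)|}$ be the number of closed sets; equivalently, $\kappa$ counts the maximal pairs $A\sim B$. Every dominant pair has the form $(A,A^*)$ with $A$ closed. When $A$ and $A^*$ are non-empty put
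\[
\ell(A)=\log\frac{\eta}{w(A)w(A^*)}\ \ge 0 .
\]
(Logarithms are natural unless a base is shown.) Let $\gamma$ be the least positive value of $\ell$ on closed sets, with $\gamma=\infty$ if there is none.

\begin{thm}\label{thm-main}
Let $H$ and $\Lambda$ be arbitrary, let $G$ be $d$-regular, and put
\[
\xi=\Big(11+\frac2\gamma\Big)\frac{\log\kappa}{d}.
\]
Then for every $g:V(H)\to[0,1]$ and every $t>0$,
\begin{equation}\label{eq-tail}
p_\Lambda\big(s(g,f)\notin[a^-(g)-\xi-t,\ a^+(g)+\xi+t]\big)\le 2e^{-N\min\{2t^2,\ \gamma t/8\}},
\end{equation}
and
\begin{equation}\label{eq-mean}
a^-(g)-\xi\le\bar p_\Lambda(g)\le a^+(g)+\xi .
\end{equation}
\end{thm}

Taking $t=\varepsilon/2$, we see that the first part of Theorem \ref{thm-EG} holds for all $\varepsilon\ge c_1/d$, and without the factor $\varepsilon^{-1}$. The error in the second part becomes $O(1/d)$, whatever the value of $N$.

The square root in Theorem \ref{thm-EG} arises as follows. The bound of Galvin and Tetali \cite{GT} determines $N^{-1}\log Z_\Lambda$ to within $O(1/d)$. The quantity $\bar p_\Lambda(k)$ is the derivative of this convex function of $\log\gl_k$, and an error of $O(1/d)$ in a convex function allows an error of order $1/\sqrt d$ in its derivative. We estimate the derivative directly, by comparing the sets of colours available at the two ends of an edge. The estimate is uniform in $\Lambda$, so it can be integrated to give \eqref{eq-tail}.

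\medskip

Engbers and Galvin \cite[Theorem 1.4]{EG} showed that the interval $[a^-(k),a^+(k)]$ cannot be shortened. Our next result shows that the order $1/d$ cannot be improved either.

\begin{thm}\label{thm-tight}
\begin{enumerate}
\item[(a)] For every $\gl>0$ there is $c>0$, with $c=1/16$ if $\gl\le1$, such that for each large $d$ there is a sequence of $d$-regular bipartite graphs with $N\to\infty$ on which the hard-core model satisfies
\[
\frac{\E|I|}N<\frac{\gl}{2(1+\gl)}-\frac cd
\qquad\text{and}\qquad
\Pr\Big(\frac{|I|}N<\frac{\gl}{2(1+\gl)}-\frac cd\Big)\to1 .
\]
\item[(b)] For every even $q\ge4$ there are $c>0$ and, for each large $d$, a $d$-regular bipartite graph with $N=4d^3$, such that a uniform proper $q$-colouring satisfies $\max_k s(k,f)\ge 1/q+c/d$ with probability tending to $1$ as $d\to\infty$.
\end{enumerate}
\end{thm}

Here is what Theorem \ref{thm-main} says about these two models.

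\medskip\noindent\textbf{Example A} (Hard-core model). The closed sets are $\{0\}$ and $\{0,1\}$, so $\kappa=2$ and $\gamma=\infty$. Since $11\log2<8$, for every $d$-regular bipartite graph and every $\gl>0$ we have
\[
\Big|\frac{\E|I|}N-\frac{\gl}{2(1+\gl)}\Big|\le\frac8d,
\qquad
\Pr\Big(\Big|\frac{|I|}N-\frac{\gl}{2(1+\gl)}\Big|>\frac8d+t\Big)\le2e^{-2t^2N}.
\]
In particular $\gl$ may vary with $d$ and $N$.

\medskip\noindent\textbf{Example B} (Uniform proper $q$-colourings). Here $\kappa=2^q$ and $\eta=\lfloor q^2/4\rfloor$. As $|A||A^*|$ is an integer, $\gamma\ge1/\eta\ge4/q^2$, and so $\xi\le3q^3/d$. For fixed even $q$, every colour therefore typically occupies a proportion $1/q+O(1/d+1/\sqrt N)$ of the vertices. For fixed odd $q$, the proportions typically lie within $O(1/d+1/\sqrt N)$ of $[1/(q+1),1/(q-1)]$.

\medskip

We now drop regularity. For an integer $d\ge1$, define $\delta_d(G)\in[0,1]$ by declaring that the largest number of edges in a subgraph of $G$ of maximum degree at most $d$ is $(1-\delta_d(G))dN/2$. Thus $\delta_d(G)=0$ exactly when $G$ has a $d$-regular spanning subgraph. Put $\beta=\log\big(w(V(H))^2/\eta\big)\ge0$.

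\begin{thm}\label{thm-general}
For every bipartite $G$ and every integer $d\ge1$, both \eqref{eq-tail} and \eqref{eq-mean} hold with
\[
\xi=\Big(11+\frac2\gamma\Big)\Big(\frac{\log\kappa}d+(\beta+8)\,\delta_d(G)\Big).
\]
\end{thm}

This contains Theorem \ref{thm-main}. For fixed $H$ and $\Lambda$ it gives an error of $O(h^*(G))$, where
\[
h^*(G)=\inf_{d\in\{1,2,\dots\}}\Big(\frac1d+\delta_d(G)\Big).
\]
The corresponding result in \cite[Theorem 1.6]{EG} has error $O(\sqrt{h(G,d)})$, where $|\cO|\ge|\cE|$, $d$ is any positive real, and
\[
h(G,d)=\frac1d+\frac{|\{u\in\cE:\deg u<d\}|+|\cO|-|\cE|}N+\frac1{dN}\sum_{v\in\cO}\max\{\deg v-d,0\}.
\]
We check in Section \ref{sec-char} that $h^*(G)\le2h(G,d)$ always. Unlike $h$, the parameter $h^*$ never increases when edges are added.

\medskip

Theorem \ref{thm-general} is deduced in Section \ref{sec-general} from a local statement. Write $N(v)$ for the neighbourhood of $v$ in $G$, and define the \emph{list} of $v$ to be the random closed set
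\[
L_v=f(N(v))^* .
\]
Given the colours of all other vertices, $f(v)$ has law $\mu_{L_v}$. In a typical pure colouring from a dominant pair, an edge $uv$ has $\ell(L_v)=0$ and $L_u=L_v^*$. We show that this is nearly true under $p_\Lambda$.

Given $d$ and a spanning subgraph $\Gamma$ of $G$, with neighbourhoods $\Gamma(v)$, and given random variables $X(u,v)$ indexed by ordered pairs adjacent in $\Gamma$, write
\[
\langle X(u,v)\rangle=\frac1{dN}\sum_{v\in V(G)}\sum_{u\in\Gamma(v)}\E X(u,v).
\]
If $\Gamma=G$ is $d$-regular, this is the mean over a uniformly random directed edge. We write $\|\mu-\nu\|=\max_A|\mu(A)-\nu(A)|$ for total variation distance.

\begin{thm}\label{thm-local}
Let $\Gamma$ be a spanning subgraph of $G$ with maximum degree at most $d$ and with $(1-\delta)dN/2$ edges. Then for all $H$ and $\Lambda$,
\begin{align}
\big\langle\ell(L_v)\big\rangle&\le\frac{\log\kappa}d+\beta\delta,\label{eq-local1}\\
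\big\langle\|\mu_{L_u}-\mu_{L_v^*}\|\big\rangle&\le\frac{22\log\kappa}d+11(\beta+1)\delta.\label{eq-local2}
\end{align}
\end{thm}

For regular graphs these bounds do not depend on $\Lambda$. The second is then optimal in both $d$ and $\kappa$, up to an absolute constant.

\begin{prop}\label{prop-tight}
For every integer $m\ge4$ there are $H$ and $\Lambda$ with $\kappa=2^m$ such that, for each large $d$, some $d$-regular bipartite graph $G=\Gamma$ has $\langle\|\mu_{L_u}-\mu_{L_v^*}\|\rangle\ge(\log\kappa)/(10d)$.
\end{prop}

We prove Theorem \ref{thm-local} in Section \ref{sec-local}. The framework is the entropy method of Kahn \cite{Kahn} and of Galvin and Tetali \cite{GT}, which was used to show that most edges look dominant on tori and lattices in \cite{EGtori,PS}. Our first step reveals the lists of a random set of vertices of density $1/d$. This is a form of the \emph{sparse exposure} of Hadas and Peled \cite{HP}, and for the hard-core model the outcome of that step is essentially their interface estimate. It shows that vertices with a common neighbour have nearly the same list. Two further steps then relate the lists of adjacent vertices.

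\medskip

The condition that $h^*$ be small turns out to be necessary as well as sufficient.

\begin{thm}\label{thm-char}
For a sequence $(G_n)$ of bipartite graphs the following are equivalent.
\begin{enumerate}
\item[(i)] $h^*(G_n)\to0$.
\item[(ii)] For all $H$, $\Lambda$, $k\in V(H)$ and $\varepsilon>0$, we have $s(k,f)\in[a^-(k)-\varepsilon,a^+(k)+\varepsilon]$ with probability tending to $1$.
\item[(iii)] For every $\gl>0$, the hard-core model satisfies $\E|I|/|V(G_n)|\to\gl/(2(1+\gl))$.
\end{enumerate}
\end{thm}

Finally, let $G_p$ be obtained from $G$ by keeping each edge independently with probability $p$. For $n$-regular $G$ and $np\to\infty$, an error of $o(1)$ was obtained for $G_p$ in \cite[Corollary 1.8]{EG}. We get a rate.

\begin{cor}\label{cor-perc}
Let $G$ be $n$-regular and $0<p\le1$. With probability at least $1-e^{-N}$ we have $h^*(G_p)\le36/(np)$. In that case $G_p$ satisfies \eqref{eq-tail} and \eqref{eq-mean} with $\xi=C/(np)$, where $C$ depends only on $H$ and $\Lambda$.
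\end{cor}

Theorem \ref{thm-char} and Corollary \ref{cor-perc} are proved in Section \ref{sec-char}, and Theorem \ref{thm-tight} and Proposition \ref{prop-tight} in Section \ref{sec-tight}. We have not optimized the numerical constants. Nor do we classify the models for which the order $1/d$ is attained; in particular we leave this open for proper $q$-colourings with $q$ odd.

\section{Proof of Theorem \ref{thm-local}}\label{sec-local}

Multiplying all weights by a constant changes nothing in the statement, so we assume $\eta=1$. Then $\log w(V(H))=\beta/2$. For $(A,B)\in\cM$, the total weight of the pure-$(A,B)$ colourings times the total weight of the pure-$(B,A)$ colourings is $\eta^N=1$. Hence
\begin{equation}\label{eq-Zlower}
\log Z_\Lambda\ge0 .
\end{equation}
Write $d_v=|\Gamma(v)|$, and note that
\begin{equation}\label{eq-def}
\sum_{v\in V(G)}\Big(1-\frac{d_v}d\Big)=\delta N .
\end{equation}
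We always have $f(v)\in L_v$, and $f(u)\in L_v^*$ for $u\in N(v)$. In particular $L_v$ and $L_v^*$ are non-empty whenever $v$ has a neighbour.

Let $\Ent$ denote Shannon entropy. For a random vector of colours $X=(X_1,\dots,X_j)$ and a finitely valued random variable $Y$, define
\[
F(X\mid Y)=\Ent(X\mid Y)+\sum_{i=1}^j\E\log\gl_{X_i},
\]
omitting $Y$ if it is constant. Then $F(f)=\log Z_\Lambda$. The functional $F$ inherits the chain rule and subadditivity from entropy, as well as the inequality
\begin{equation}\label{eq-reveal}
F(X\mid W)\le\Ent(Y)+F(X\mid W,Y).
\end{equation}
Shearer's lemma \cite{CFGS} says that if every index lies in exactly $d$ of the sets $S_1,S_2,\dots$, then $d\Ent(X\mid W)\le\sum_i\Ent(X_{S_i}\mid W)$, where $X_S$ is the restriction of $X$ to $S$. This too holds for $F$, because the weight terms on the two sides are equal.

If $X$ is a single colour and $\phi\ge0$ is a function with $\phi(X,Y)>0$ almost surely, then Jensen's inequality gives
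\begin{equation}\label{eq-gibbs}
F(X\mid Y)\le\E\log\sum_k\gl_k\phi(k,Y)-\E\log\phi(X,Y).
\end{equation}
In particular, if $X$ always lies in a set $A(Y)$ determined by $Y$, then
\begin{equation}\label{eq-range}
F(X\mid Y)\le\E\log w(A(Y)),
\end{equation}
with equality when the conditional law of $X$ is $\mu_{A(Y)}$.

The next lemma is Kahn's argument with room for extra information.

\begin{lemma}\label{lem-key}
Let $W$ and $Y_v$ $(v\in\cO)$ be functions of $f$. For $v\in\cO$ and $u\in\Gamma(v)$ put
\[
T(u,v)=-F(f(u)\mid W,Y_v)-\E\log w(L_v).
\]
Then
\[
\frac1d\sum_{v\in\cO}\sum_{u\in\Gamma(v)}T(u,v)\le\Ent(W)+\frac1d\sum_{v\in\cO}\Ent(Y_v)+\frac{\beta\delta N}2 .
\]
The same holds with $\cE$ in place of $\cO$.
\end{lemma}

\begin{proof}
Given $f_\cE$, the colours on $\cO$ are independent with laws $\mu_{L_v}$. So by \eqref{eq-Zlower}, the chain rule and \eqref{eq-reveal},
\begin{equation}\label{eq-key1}
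0\le F(f)\le\Ent(W)+F(f_\cE\mid W)+\sum_{v\in\cO}\E\log w(L_v).
\end{equation}
The sets $\Gamma(v)$ for $v\in\cO$, together with $d-d_u$ copies of $\{u\}$ for each $u\in\cE$, cover every vertex of $\cE$ exactly $d$ times. Apply Shearer's lemma. Bound the term for $\Gamma(v)$ by \eqref{eq-reveal} and subadditivity, and bound the term for each singleton by $\beta/2$, using \eqref{eq-range}. This gives
\[
F(f_\cE\mid W)\le\frac1d\sum_{v\in\cO}\Big(\Ent(Y_v)+\sum_{u\in\Gamma(v)}F(f(u)\mid W,Y_v)\Big)+\frac\beta2\sum_{u\in\cE}\Big(1-\frac{d_u}d\Big).
\]
Also, for $v\in\cO$,
\[
\E\log w(L_v)\le\frac{d_v}d\,\E\log w(L_v)+\frac\beta2\Big(1-\frac{d_v}d\Big).
\]
Substitute both bounds into \eqref{eq-key1} and use \eqref{eq-def}. The roles of $\cE$ and $\cO$ may be exchanged throughout.
\end{proof}

In each application $Y_v$ will determine $L_v$. Since $f(u)\in L_v^*$, inequality \eqref{eq-range} then gives
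\begin{equation}\label{eq-Tpos}
T(u,v)\ge\E\,\ell(L_v)\ge0 .
\end{equation}
Each list has entropy at most $\log\kappa$. Take $W$ constant and $Y_v=L_v$, add the two versions of Lemma \ref{lem-key}, and divide by $N$. This proves \eqref{eq-local1}.

\medskip

We turn to \eqref{eq-local2}. For non-empty $A,B\subseteq V(H)$ let $\tau(A,B)=w(A\setminus B)/w(A)$. Then
\begin{equation}\label{eq-tv}
\|\mu_A-\mu_B\|=1-\frac{w(A\cap B)}{\max\{w(A),w(B)\}}=\max\{\tau(A,B),\tau(B,A)\}
\end{equation}
and
\begin{equation}\label{eq-jac}
\tau(A,B)\le1-\frac{w(A\cap B)}{w(A\cup B)}\le\log\frac{w(A\cup B)}{w(A)}+\log\frac{w(A\cup B)}{w(B)},
\end{equation}
the last step using $\log x\ge1-1/x$ twice. Set
\[
\epsilon=\frac{2\log\kappa}d+\beta\delta,
\qquad
D=\frac1{d^2N}\sum_{x\in V(G)}\ \sum_{y,z\in\Gamma(x)}\E\,\tau(L_y,L_z),
\]
where the inner sum is over ordered pairs, with $y=z$ allowed.

\medskip\noindent\textbf{Step 1: $D\le2e\epsilon$.}
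Fix $R\subseteq\cO$, and take $W=(L_z)_{z\in R}$ and $Y_v=L_v$. Then $\Ent(W)\le|R|\log\kappa$. Suppose that $u\in\cE$ has $R\cap\Gamma(u)=\{z\}$, and let $v\in\Gamma(u)$. The colour $f(u)$ lies in $(L_v\cup L_z)^*$. This set is determined by $(W,Y_v)$, and its weight is at most $1/w(L_v\cup L_z)$ because $\eta=1$. So \eqref{eq-range} gives
\[
T(u,v)\ge\E\log\frac{w(L_v\cup L_z)}{w(L_v)} .
\]
For all other $u$ we use \eqref{eq-Tpos}.

Now average the conclusion of Lemma \ref{lem-key} over a random $R$ that contains each vertex of $\cO$ independently with probability $1/d$. For $z\in\Gamma(u)$, the probability that $R\cap\Gamma(u)=\{z\}$ is at least $d^{-1}(1-1/d)^{d-1}\ge1/(ed)$. Therefore
\[
\frac1{ed^2}\sum_{u\in\cE}\ \sum_{v,z\in\Gamma(u)}\E\log\frac{w(L_v\cup L_z)}{w(L_v)}\le\frac{2|\cO|\log\kappa}d+\frac{\beta\delta N}2 .
\]
Add the same inequality with the classes exchanged. The right-hand sides sum to $\epsilon N$, and by \eqref{eq-jac} the left-hand sides sum to at least $DN/(2e)$.

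\medskip\noindent\textbf{Step 2: $\langle\tau(L_v^*,L_u)\rangle\le10.2\,\epsilon+\delta$.}
Take $W$ constant. For each $v\in\cO$, either select a vertex $z\in\Gamma(v)$ and take $Y_v=(L_v,L_z)$, or select nothing and take $Y_v=L_v$. The selection does not depend on $f$.

Suppose that $z$ is selected for $v$, and let $u\in\Gamma(v)$. Apply \eqref{eq-gibbs} to $f(u)$, with $\phi$ equal to $1$ on $L_v^*\cap L_z$, to $1/e$ on $L_v^*\setminus L_z$, and to $0$ elsewhere. We have
\[
\sum_k\gl_k\phi(k,Y_v)=w(L_v^*)\big(1-(1-1/e)\,\tau(L_v^*,L_z)\big),
\]
and so
\[
F(f(u)\mid Y_v)\le\E\log w(L_v^*)-(1-1/e)\,\E\,\tau(L_v^*,L_z)+\Pr(f(u)\notin L_z).
\]
Both $L_u$ and $L_z$ are determined by $f_\cO$, and given $f_\cO$ the law of $f(u)$ is $\mu_{L_u}$. Hence $\Pr(f(u)\notin L_z)=\E\,\tau(L_u,L_z)$. As $w(L_v)w(L_v^*)\le1$, we obtain
\[
T(u,v)\ge(1-1/e)\,\E\,\tau(L_v^*,L_z)-\E\,\tau(L_u,L_z).
\]
If nothing is selected for $v$ we use \eqref{eq-Tpos}.

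Average Lemma \ref{lem-key} over a random selection in which each $z\in\Gamma(v)$ is selected for $v$ with probability $1/d$. Adding the version with the classes exchanged, and dividing by $N$, we get
\[
(1-1/e)\Big\langle\frac{d_v}d\,\tau(L_v^*,L_u)\Big\rangle\le D+\epsilon\le(2e+1)\epsilon .
\]
By \eqref{eq-def}, removing the factor $d_v/d$ increases the bracket by at most $\delta$. Since $(2e+1)/(1-1/e)<10.2$, the step follows.

\medskip\noindent\textbf{Step 3: $\langle\tau(L_u,L_v^*)\rangle\le(\log_2\kappa)/d$.}
The map $A\mapsto A^{**}$ is increasing and satisfies $A\subseteq A^{**}$. Fix $v$, and for $u\in N(v)$ put $C_u=f(N(v)\setminus\{u\})^{**}$. Then $C_u\subseteq L_v^*$, and $C_u$ is determined by the colours of the vertices other than $u$. Conditioning on those colours,
\[
\E\,\tau(L_u,L_v^*)\le\E\,\mu_{L_u}\big(V(H)\setminus C_u\big)=\Pr(f(u)\notin C_u).
\]
Let $U=\{u\in N(v):f(u)\notin C_u\}$. For $U'\subseteq U$ and $u\in U$, the closed set $f(U')^{**}$ contains $f(u)$ if and only if $u\in U'$. Distinct subsets of $U$ thus give distinct closed sets, so $2^{|U|}\le\kappa$. It follows that $\sum_{u\in\Gamma(v)}\E\,\tau(L_u,L_v^*)\le\log_2\kappa$, and summing over $v$ completes the step.

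\medskip

By \eqref{eq-tv} and Steps 2 and 3, the left-hand side of \eqref{eq-local2} is at most
\[
\Big(20.4+\frac1{\log2}\Big)\frac{\log\kappa}d+(10.2\,\beta+1)\delta .
\]
Since $1/\log2<1.5$, this proves Theorem \ref{thm-local}.

\section{Proof of Theorem \ref{thm-general}}\label{sec-general}

Let $\delta=\delta_d(G)$, and let $\Gamma$ be a spanning subgraph attaining it. Put $\rho=(\log\kappa)/d+(\beta+8)\delta$, so that $\xi=11\rho+2\rho/\gamma$. It is enough to treat deviations above $a^+(g)$, since replacing $g$ by $1-g$ then deals with those below $a^-(g)$.

As in \cite{Kahn,EG}, we perturb the weights. For $0\le\theta\le\min\{4,\gamma/4\}$ let $\Lambda(\theta)=(\gl_ke^{\theta g(k)})_k$, and mark quantities computed from these weights with a $\theta$. The symbols $\cM$, $\gamma$ and $a^+$ continue to refer to $\Lambda$. We claim that
\begin{equation}\label{eq-tilted}
\bar p_{\Lambda(\theta)}(g)\le a^+(g)+\xi+\theta/4 .
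\end{equation}

In proving this, all expectations are with respect to $p_{\Lambda(\theta)}$. The closed sets do not depend on the weights. We have $w(A)\le w_\theta(A)\le e^\theta w(A)$ for every $A$, so $\eta_\theta\ge\eta$, $\beta_\theta\le\beta+8$ and $\ell_\theta(A)\ge\ell(A)-2\theta$. In particular, if $(L_v,L_v^*)\notin\cM$ then $\ell_\theta(L_v)\ge\gamma/2$. Since $\ell_\theta\ge0$, applying \eqref{eq-local1} to $\Lambda(\theta)$ gives
\[
\big\langle\mathbf 1\{(L_v,L_v^*)\notin\cM\}\big\rangle\le2\rho/\gamma .
\]
(If $\gamma=\infty$, both sides are $0$.) The derivative of $\mu_A^\theta(g)$ in $\theta$ is the variance of $g$ under $\mu^\theta_A$, which is at most $1/4$. So $\mu_A^\theta(g)\le\mu_A(g)+\theta/4$. As $\langle1\rangle\le1$ and $0\le g\le1$, we deduce that
\begin{equation}\label{eq-phase}
\tfrac12\big\langle\mu^\theta_{L_v}(g)+\mu^\theta_{L_v^*}(g)\big\rangle\le a^+(g)+\theta/4+2\rho/\gamma .
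\end{equation}
Next we use \eqref{eq-def}, then the symmetry of $\langle\cdot\rangle$ in $u$ and $v$, and then \eqref{eq-local2}:
\begin{align*}
\bar p_{\Lambda(\theta)}(g)=\frac1N\sum_v\E\,\mu^\theta_{L_v}(g)
&\le\delta+\big\langle\mu^\theta_{L_v}(g)\big\rangle
=\delta+\tfrac12\big\langle\mu^\theta_{L_v}(g)+\mu^\theta_{L_u}(g)\big\rangle\\
&\le\delta+\frac{11\log\kappa}d+\frac{11}2(\beta+9)\delta+\tfrac12\big\langle\mu^\theta_{L_v}(g)+\mu^\theta_{L_v^*}(g)\big\rangle .
\end{align*}
The first three terms on the last line sum to at most $11\rho$. With \eqref{eq-phase} this proves \eqref{eq-tilted}. The case $\theta=0$ gives \eqref{eq-mean}.

We return to $p_\Lambda$. The derivative of $\log Z_{\Lambda(\theta)}$ is $N\bar p_{\Lambda(\theta)}(g)$, so integrating \eqref{eq-tilted} yields
\[
\E\,e^{\theta Ns(g,f)}=\frac{Z_{\Lambda(\theta)}}{Z_\Lambda}\le\exp\Big(N\theta\big(a^+(g)+\xi\big)+\frac{N\theta^2}8\Big).
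\]
We may assume $t\le1$, since $s(g,f)\le1$. Then $\theta=\min\{4t,\gamma/4\}$ is in the permitted range, and Markov's inequality gives
\[
p_\Lambda\big(s(g,f)>a^+(g)+\xi+t\big)\le e^{-N(\theta t-\theta^2/8)}\le e^{-N\theta t/2}=e^{-N\min\{2t^2,\ \gamma t/8\}}.
\]
This proves \eqref{eq-tail}, and hence Theorems \ref{thm-general} and \ref{thm-main}.

\section{Proofs of Theorem \ref{thm-char} and Corollary \ref{cor-perc}}\label{sec-char}

We first verify that $h^*(G)\le2h(G,d)$. Let $d'=\lceil d\rceil$, let $b$ be the number of vertices of $\cE$ with degree less than $d$, and let $S=\sum_{v\in\cO}\max\{\deg v-d,0\}$. Keep no edges at those $b$ vertices, and exactly $d'$ edges at every other vertex of $\cE$. Deleting at most $S$ further edges makes all degrees in $\cO$ at most $d'$. At least $d'(|\cE|-b)-S$ edges remain, so
\[
\frac1{d'}+\delta_{d'}(G)\le\frac1d+\frac{|\cO|-|\cE|+2b}N+\frac{2S}{dN}\le2h(G,d).
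\]

Both proofs in this section use a dual formula for $\delta_d(G)$. Join a source to each vertex of $\cE$, and each vertex of $\cO$ to a sink, by arcs of capacity $d$. Direct the edges of $G$ from $\cE$ to $\cO$ and give them capacity $1$. Integer flows correspond to subgraphs of maximum degree at most $d$. Given a cut, let $X$ consist of the vertices of $\cE$ on the source side and the vertices of $\cO$ on the sink side. The cut has capacity $d(N-|X|)+e_G(X)$, where $e_G(X)$ counts the edges inside $X$. By the max-flow min-cut theorem,
\begin{equation}\label{eq-dual}
\delta_d(G)=\frac2N\max_{X\subseteq V(G)}\Big(|X|-\frac N2-\frac{e_G(X)}d\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-char}]
If $d\ge N$ then $\delta_d(G)\ge1/2$, so $h^*(G)\ge1/(2N)$ for every $G$. Thus (i) forces $|V(G_n)|\to\infty$, and (ii) follows from Theorem \ref{thm-general}. Applying (ii) to the hard-core model gives (iii).

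Assume (iii). Write $N_n=|V(G_n)|$, and let $Z_n(\gl)$ and $\E_\gl$ be the hard-core partition function and expectation on $G_n$. Then
\[
\frac{\log Z_n(\gl)}{N_n}=\int_0^\gl\frac{\E_x|I|}{xN_n}\,dx .
\]
The integrand is at most $1$, since each vertex lies in $I$ with probability at most $x/(1+x)$. By dominated convergence,
\begin{equation}\label{eq-free}
\frac{\log Z_n(\gl)}{N_n}\to\frac12\log(1+\gl).
\end{equation}
Fix an integer $d\ge1$, and take $\gl=1/d$ and $\alpha=\gl/(1+\gl)$. Then $(1-\alpha^2)^d\ge1-d\alpha^2\ge1-\alpha=(1+\gl)^{-1}$. Given $X\subseteq V(G_n)$, keep each of its vertices independently with probability $\alpha$. Decreasing events are positively correlated under a product measure \cite{Harris}, so the resulting set spans no edge with probability at least $(1-\alpha^2)^{e_{G_n}(X)}$. Hence
\[
Z_n(\gl)\ge(1+\gl)^{|X|}(1-\alpha^2)^{e_{G_n}(X)}\ge(1+\gl)^{|X|-e_{G_n}(X)/d}.
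\]
Maximizing over $X$ and using \eqref{eq-dual}, we get $Z_n(\gl)\ge(1+\gl)^{(1+\delta_d(G_n))N_n/2}$. By \eqref{eq-free}, $\delta_d(G_n)\to0$. So $\limsup h^*(G_n)\le1/d$ for every $d$, which is (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-perc}]
Since $h^*\le2$ always, we may assume $np\ge2$. Put $d=\lfloor np/2\rfloor\ge np/4$. Consider a set $X$ with $|X|=N/2+y$, where $y\ge16N/(np)$. At most $n(N-|X|)$ edges of $G$ have an end outside $X$, so $e_G(X)\ge ny$. By the Chernoff bound,
\[
\Pr\big(e_{G_p}(X)<npy/2\big)\le e^{-npy/8}\le e^{-2N}.
\]
There are at most $2^N$ such sets, so with probability at least $1-e^{-N}$ all of them satisfy $e_{G_p}(X)\ge dy$. Then \eqref{eq-dual} gives $\delta_d(G_p)\le32/(np)$, and so $1/d+\delta_d(G_p)\le36/(np)$. Now apply Theorem \ref{thm-general}.
\end{proof}

\section{Proofs of Theorem \ref{thm-tight} and Proposition \ref{prop-tight}}\label{sec-tight}

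In this section $H$ and $\Lambda$ are fixed, and asymptotic notation refers to $d\to\infty$.

Our graphs are built from disjoint copies of $K_{d,d}$, called \emph{blocks}, each with one side in $\cE$ and the other in $\cO$. A \emph{switch} between two blocks deletes an edge $uv$ from one and an edge $u'v'$ from the other, where $u,u'\in\cE$, and inserts the \emph{links} $uv'$ and $u'v$. The graph remains bipartite and $d$-regular. The ends of links are \emph{ports}, and the other vertices of a block form its \emph{core}. Every vertex of a block stays adjacent to all core vertices on the opposite side of that block.

Define a distribution $\tilde p$ on $H$-colourings as follows. Independently give each block a uniformly random pair $(A,B)\in\cM$, its \emph{phase}. Colour its vertices independently, using $\mu_A$ on $\cE$ and $\mu_B$ on $\cO$. Then condition the whole experiment on every link being mapped to an edge of $H$.

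\begin{lemma}\label{lem-blocks}
Suppose that there are at most $2d^2$ blocks, each with $O(\sqrt d)$ ports. Suppose also that for each block, every $H$-colouring of the rest of the graph has an extension that is pure-$(A,B)$ on the block for some $(A,B)\in\cM$. Then $\|p_\Lambda-\tilde p\|\le e^{-\Omega(d)}$.
\end{lemma}

\begin{proof}
Let $\cF$ be the event that in every block, the sets of colours used on the two sides of the core form a dominant pair. If this pair is $(A,B)$, then the whole block is pure-$(A,B)$, because $B^*=A$ and $A^*=B$. By maximality it is pure for no other dominant pair. Under $\tilde p$, each compatible choice of phases and $H$-colouring $f$ has probability proportional to $\prod_v\gl_{f(v)}$. So $p_\Lambda$ and $\tilde p$ agree when conditioned on $\cF$, and it suffices to show that $\cF$ fails with probability $e^{-\Omega(d)}$ under each.

Under $\tilde p$, given the phases, the core vertices are coloured independently. So a given core misses a colour of its phase on one of its sides with probability $e^{-\Omega(d)}$.

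Under $p_\Lambda$, condition on the colouring outside one block. Take a pure extension, keep its colours on the ports, and recolour the core freely from the same dominant pair. This shows that the extensions have total weight at least $\eta^de^{-O(\sqrt d)}$. The extensions whose core uses a given non-dominant pair $A\sim B$ have total weight at most $(w(A)w(B))^de^{O(\sqrt d)}\le\eta^de^{-\Omega(d)}$. A union bound over pairs and blocks finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tight}(a)]
Let $\alpha=\gl/(1+\gl)$ and $m=\lfloor\alpha^{-2}\rfloor$. Let $G_d$ consist of two blocks joined by $m$ vertex-disjoint switches. Lemma \ref{lem-blocks} applies, since a block can always be left empty.

A phase specifies which side of a block is \emph{free}, that is, allowed to meet $I$. If the two phases agree, no link has two free ends. If they differ, exactly $m$ links do. So under $\tilde p$ they differ with probability
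\[
\pi=\frac{(1-\alpha^2)^m}{1+(1-\alpha^2)^m}.
\]
On a link with two free ends, the conditioning lowers the expected number of occupied vertices from $2\alpha$ to $2\alpha/(1+\alpha)$. There are $2d$ free vertices, so Lemma \ref{lem-blocks} gives
\[
\E|I|=2d\alpha-b+o(1),\qquad\text{where}\quad b=\frac{2m\alpha^2\pi}{1+\alpha}>0 .
\]
As $G_d$ has $4d$ vertices, the bound on the mean holds for large $d$ with any $c<b/4$. Taking many disjoint copies of $G_d$ and using the law of large numbers gives the statement about probabilities.

If $\gl\le1$ then $\alpha\le1/2$ and $m\ge4$. Hence $m\alpha^2\ge4/5$ and $(1-\alpha^2)^m\ge(1-1/m)^m\ge(3/4)^4$. It follows that $\pi>0.24$ and $b>\frac43\cdot\frac45\cdot0.24>\frac14$, so we may take $c=1/16$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-tight}]
Choose $\gl$ so that $\alpha=m^{-1/2}$, and let $G_d$ be the graph just constructed. The vertices of $H$ are the subsets of $\{1,\dots,m\}$, two sets are adjacent if they are disjoint, and a set $x$ has weight $\gl^{|x|}$. The closed sets are the power sets of subsets of $\{1,\dots,m\}$, so $\kappa=2^m$. The sets $I_i=\{v:i\in f(v)\}$ are $m$ independent samples from the hard-core model.

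Fix a port $u$, the other end $z$ of its link, and a core neighbour $v$ of $u$. Let $D_i$ be the event that $z\in I_i$ and $N(v)\cap I_i\ne\emptyset$. Under the distribution $\tilde p$ for the hard-core model, $u$ and $z$ are both free with probability $\pi/2$. Given this, $z$ is occupied with probability $\alpha/(1+\alpha)\ge2\alpha/3$, and $N(v)$ contains an occupied vertex with probability $1-o(1)$. Since $\pi>0.24$, Lemma \ref{lem-blocks} gives $\Pr(D_i)\ge0.08\,\alpha$ for large $d$.

A sample from $\mu_{L_v^*}$ contains each $i$ with $N(v)\cap I_i\neq\emptyset$ independently with probability $\alpha$. If $D_i$ occurs, no member of $L_u$ contains $i$. The events $D_i$ are independent, so
\[
\E\,\mu_{L_v^*}(L_u)\le\prod_{i=1}^m\big(1-\alpha\Pr(D_i)\big)\le(1-0.08/m)^m\le e^{-0.08}.
\]
Thus $\E\|\mu_{L_u}-\mu_{L_v^*}\|\ge1-e^{-0.08}>0.07$. This applies to $4m(d-m)$ of the $4d^2$ directed edges. Since $0.07>(\log2)/10$, the proposition follows.
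\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tight}(b)]
Write $q=2r$. Take blocks $Q_i$ and $Q_i'$ for $1\le i\le d^2$. Join each $Q_i$ with $i<d^2$ to $Q_{i+1}$ by $m=\lceil\sqrt d\rceil$ switches. Join each $Q_i$ to $Q_i'$ by two switches that share one vertex $u\in Q_i\cap\cE$, so that their links are
\[
uv_1',\quad uv_2',\quad u_1'v_1,\quad u_2'v_2,
\]
with the primed vertices in $Q_i'$. Apart from this, all switches are vertex-disjoint.

In each block, every port lies on one link, except for at most one port that lies on two. Given a colouring outside the block, give that port a colour not used by its two outside neighbours, and choose a dominant pair with this colour on the correct side. Every other port then has $r\ge2$ colours to choose from, at most one of which is forbidden. So Lemma \ref{lem-blocks} applies, and we may work with $\tilde p$.

A phase is an ordered partition of the colours into two $r$-sets. For phases $(A,B)$ and $(A',B')$ of two joined blocks, put $x=|A\cap B'|/r=|A'\cap B|/r$. Before conditioning, a single link is properly coloured with probability $1-x/r$, and the path $v_1'uv_2'$ with probability
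\[
\psi(x)=1-x+x\Big(1-\frac1r\Big)^2=\Big(1-\frac xr\Big)^2+\frac{x(1-x)}{r^2}.
\]
The law of the phases under $\tilde p$ is therefore proportional to a product of factors: $(1-x/r)^{2m}$ for each pair $Q_i,Q_{i+1}$, and $(1-x/r)^2\psi(x)$ for each pair $Q_i,Q_i'$. The blocks are joined in a tree, and by symmetry the sum of a factor over $(A',B')$ does not depend on $(A,B)$. So the phases can be generated outwards from $Q_1$, each being chosen, given that of its parent, with probability proportional to the corresponding factor.

Equal phases have $x=0$ and unequal phases have $x\ge1/r$. Hence all the $Q_i$ have the same phase, except with probability at most $d^22^q(1-r^{-2})^{2m}=o(1)$. Condition on this common phase being $(A,B)$. The links between the $Q_i$ now impose no constraint, so the colourings of the sets $Q_i\cup Q_i'$ are independent.

Let $X_i$ count the vertices of $Q_i\cup Q_i'$ with a colour in $A$, and condition further on the phase $(A',B')$ of $Q_i'$. The block $Q_i$ contributes exactly $d$ to $X_i$. The core of $Q_i'$ contributes $(d-2)(1-x)+(d-2)x=d-2$ on average. Each $u_j'$ has a colour in $A$ with probability $(1-x)/(1-x/r)$, and each $v_j'$ has a colour in $B$ with probability $(1-x)(1-x/r)/\psi(x)$. So the conditional mean of $X_i$ is
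\[
2d+2(1-x)\Big(\frac1{1-x/r}-\frac{1-x/r}{\psi(x)}\Big)=2d+\frac{2x(1-x)^2}{r^2(1-x/r)\psi(x)},
\]
and its conditional variance is $O(d)$. The last fraction is non-negative, and it is positive at $x=1/r$ because $r\ge2$. The law of $x$ depends only on $q$ and gives positive mass to $1/r$. Averaging over $(A',B')$, we find that $X_i$ has variance $O(d)$ and mean $2d+b$, where $b>0$ depends only on $q$.

Thus $\sum_iX_i$ has mean $N/2+bd^2$ and variance $O(d^3)$. By Chebyshev's inequality it exceeds $N/2+bd^2/2$ with probability $1-o(1)$. Since $N=4d^3$, some $k\in A$ then has $s(k,f)\ge1/q+b/(4qd)$.
\end{proof}

\end{document}
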